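\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dH}{\,d\mathcal H^{n-1}}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}

\title[The quantitative log-convex isoperimetric inequality]
{A short proof of the log-convex isoperimetric inequality in quantitative form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp stability theorem of Fusco and La Manna for
the isoperimetric inequality with a radial log-convex weight. Inside the optimal
ball we replace the logarithm of the weight by its tangent line. The
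non-quantitative inequality for the new weight and one integration by parts then
give the result, with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $w:\R\to\R$ be even and convex. The weighted volume and the
weighted perimeter of a set $E\subset\R^n$ are
\[
|E|_w=\int_E e^{w(|x|)}\,dx\qquad\text{and}\qquad
P_w(E)=\int_{\pa^*E}e^{w(|x|)}\dH,
\]
where $\pa^*E$ is the reduced boundary. We write $B_r$ for the ball of radius $r$
with center at the origin. Brakke conjectured (see \cite[Conjecture~3.12]{RCBM})
that for smooth $w$
\begin{equation}\label{eq:iso}
P_w(E)\geq P_w(B_r)\qquad\text{whenever }|E|_w=|B_r|_w.
\end{equation}
After partial results for large and for small volumes (\cite{KZ}, \cite{FM}), the
conjecture was proved by Chambers in \cite{Ch}.

The stability of \eqref{eq:iso} was established by Fusco and La Manna in
\cite[Theorem~1.1]{FL}. They showed that if $w\in C^3(\R)$ and $w''(r)>0$, then
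the isoperimetric deficit controls $|E\triangle B_r|_w^2$. Their proof starts
from the theorem of Chambers, including its equality cases, and from an estimate
for nearly spherical sets in the spirit of \cite{Fu}. General sets are reduced to
nearly spherical ones by the selection principle (\cite{CL}, \cite{AFM}). This
requires compactness arguments, existence and boundedness of minimizers of
penalized functionals, and the regularity theory for almost minimizers of the
perimeter. The estimate was extended to energies with a potential term in
\cite{AS}. In the unweighted case, a recent proof in \cite{HL} avoids regularity
theory by combining a Fuglede type estimate in $BV$ with compactness.

In this paper we show that the theorem of Fusco and La Manna follows from
\eqref{eq:iso} by a direct computation. We prove it in the following form.

\begin{thm}\label{thm:main}
Let $n\geq2$, let $w\in C^2(\R)$ be even and convex, and let $r>0$ satisfy
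$w''(r)>0$. Then
\begin{equation}\label{eq:lambda}
\lambda:=\inf_{0\leq t<r}\frac{w'(r)-w'(t)}{r-t}
\end{equation}
is positive, and every measurable set $E\subset\R^n$ with $|E|_w=|B_r|_w$
satisfies
\begin{equation}\label{eq:main}
P_w(E)-P_w(B_r)\geq\frac{\lambda}{128\,P_w(B_r)}\,|E\triangle B_r|_w^2.
\end{equation}
\end{thm}

The constant in \eqref{eq:main} is explicit and depends on the dimension only
through $P_w(B_r)$. As pointed out in \cite{FL}, the exponent $2$ is optimal, and
no quadratic estimate can hold when $w''(r)=0$.

Let us describe the proof. We define a smaller weight $e^v$ by replacing $w$, on
the interval $[0,r]$, with its tangent line at $r$. The function $v$ is still
convex, so \eqref{eq:iso} applies to it. This change leaves the perimeter of $B_r$
untouched and lowers that of $E$. It also takes at least as much volume from $B_r$
as from $E$, because the weight has been changed only inside $B_r$. Hence the
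deficit of $E$ controls both the perimeter of $E$ and the volume of
$B_r\setminus E$, measured with the density $e^w-e^v$. The divergence theorem
turns these two bounds into the next estimate, which needs no assumption on $w''$
and from which Theorem~\ref{thm:main} follows in a few lines.

\begin{prop}\label{prop:key}
Let $n\geq 2$, let $w\in C^1(\R)$ be even and convex, and let $r>0$. Every
measurable set $E\subset\R^n$ with $|E|_w=|B_r|_w$ satisfies
\begin{equation}\label{eq:key}
P_w(E)-P_w(B_r)\geq\frac1{4r}\int_{B_r\setminus E}
|x|\,\big(w'(r)-w'(|x|)\big)\,e^{w(|x|)}\,dx.
\end{equation}
\end{prop}

The only results we quote are the Gauss--Green formula and the inequality
\eqref{eq:iso} for smooth weights. The latter is also the starting point of
\cite{FL}, and we do not need its equality cases. The use of radial vector fields
in weighted isoperimetric problems is well established: see \cite{KZ} for large
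balls and log-convex weights, and \cite{BDR} for stability estimates when only the
perimeter is weighted. The last step of our proof is the usual observation that a
set of given volume cannot concentrate in a thin layer. To our knowledge, the
comparison with the tangent weight is new in this context.

\section{Notation and preliminary results}

We refer to \cite{Ma} for the theory of sets of finite perimeter, and we set
$P_w(E)=+\infty$ if $E$ does not have locally finite perimeter. If it does, and
$\nu_E$ is its outer normal, the Gauss--Green formula reads
\begin{equation}\label{eq:GG}
\int_E\Div X\,dx=\int_{\pa^*E}\langle X,\nu_E\rangle\dH
\qquad\text{for all }X\in C^1_c(\R^n;\R^n).
\end{equation}
In integrals over subsets of $\R^n$, functions of one variable are evaluated at
$|x|$.

An even convex function $w:\R\to\R$ is continuous, and nondecreasing on
$[0,\infty)$. Therefore, denoting by $\omega_n$ the Lebesgue measure of $B_1$, the
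quantities
\[
P_w(B_s)=n\omega_ns^{n-1}e^{w(s)},\qquad |B_s|_w=\int_0^sP_w(B_t)\,dt
\]
are continuous in $s$ and increase strictly from $0$ to $+\infty$. We shall use the
theorem of Chambers in the following form.

\begin{thm}[{\cite[Theorem 1.1]{Ch}}]\label{thm:chambers}
Let $v\in C^\infty(\R)$ be even and convex and let $s>0$. If $E\subset\R^n$ is
measurable and $|E|_v=|B_s|_v$, then $P_v(E)\geq P_v(B_s)$.
\end{thm}

Our comparison weight is not smooth, so we need a routine approximation.

\begin{lem}\label{lem:approx}
Theorem~\ref{thm:chambers} holds for every even convex function $v:\R\to\R$.
\end{lem}

\begin{proof}
Let $v_k$ be the convolution of the even convex function
$t\mapsto v((|t|-1/k)_+)$ with a nonnegative even mollifier supported in
$[-1/k,1/k]$. Then $v_k$ is smooth, even and convex, and
\[
v\big((|t|-2/k)_+\big)\leq v_k(t)\leq v(t).
\]
Thus $v_k\to v$ pointwise, and $|E|_{v_k}\to|E|_v$ by dominated convergence. Fix
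$0<\sigma<s$. For $k$ large we have
$|E|_{v_k}>|B_\sigma|_v\geq|B_\sigma|_{v_k}$, so the centered ball with the same
$v_k$-volume as $E$ contains $B_\sigma$. By Theorem~\ref{thm:chambers},
\[
P_v(E)\geq P_{v_k}(E)\geq P_{v_k}(B_\sigma).
\]
We conclude by letting $k\to\infty$ and then $\sigma\uparrow s$.
\end{proof}

\section{A stability estimate inside the ball}

This section contains the comparison argument described in the introduction.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We may assume that $P_w(E)<\infty$. Set $a=w'(r)\geq0$ and $G=B_r\setminus E$, and
define
\[
v(t)=\begin{cases}
w(r)+a(|t|-r)&\text{if }|t|\leq r,\\
w(t)&\text{if }|t|\geq r,
\end{cases}
\qquad\qquad h=e^w-e^v.
\]
On $[0,\infty)$ the function $v$ is of class $C^1$, and $v'=\max\{a,w'\}$ is
nonnegative and nondecreasing. Hence $v$ is even and convex on $\R$. Since $w$
lies above its tangent lines, $h\geq0$. Moreover $h\in C^1([0,\infty))$, $h=0$ on
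$[r,\infty)$, and
\begin{equation}\label{eq:h}
h'=w'e^w-ae^v=ah-(a-w')e^w\qquad\text{on }[0,r].
\end{equation}

We first apply the isoperimetric inequality for the weight $e^v$. Since
$|E|_w=|B_r|_w$,
\[
|E|_v-|B_r|_v=\int_{B_r}h\,dx-\int_Eh\,dx=\int_Gh\,dx\geq0.
\]
Thus $|E|_v=|B_s|_v$ for some $s\geq r$. As $v=w$ on $[r,\infty)$, we have
$P_v(B_s)=P_w(B_s)$ and
\begin{equation}\label{eq:shell}
\int_r^sP_w(B_t)\,dt=\int_Gh\,dx.
\end{equation}
The right hand side is at most $|B_r|_w\leq rP_w(B_r)$ and the left hand side is
at least $(s-r)P_w(B_r)$, so $s\leq2r$. For $t\in[r,2r]$, recalling that
$n\geq2$, we have
\[
\frac{d}{dt}P_w(B_t)=\Big(\frac{n-1}{t}+w'(t)\Big)P_w(B_t)
\geq\frac{n+ar}{4r}\,P_w(B_t).
\]
Integrating over $[r,s]$ and using Lemma~\ref{lem:approx} and \eqref{eq:shell}, we
get
\[
P_v(E)\geq P_v(B_s)=P_w(B_s)\geq P_w(B_r)+\frac{n+ar}{4r}\int_Gh\,dx.
\]
Since $P_w(E)=P_v(E)+\int_{\pa^*E}h\dH$, this means that
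\begin{equation}\label{eq:deficit}
P_w(E)-P_w(B_r)\geq\int_{\pa^*E}h\dH+\frac{n+ar}{4r}\int_Gh\,dx.
\end{equation}

Next we integrate by parts. The vector field $X(x)=h(|x|)\,x$ belongs to
$C^1_c(\R^n;\R^n)$, vanishes outside $B_r$ and satisfies $|X|\leq rh$. In
particular $\int_{B_r}\Div X\,dx=0$, and \eqref{eq:GG} gives
\[
-\int_G\Div X\,dx=\int_E\Div X\,dx\leq r\int_{\pa^*E}h\dH.
\]
On the other hand, by \eqref{eq:h}, in $B_r$ we have
\[
-\Div X=-nh-|x|h'\geq|x|(a-w')e^w-(n+ar)h.
\]
Therefore
\[
\int_G|x|(a-w')e^w\,dx\leq r\int_{\pa^*E}h\dH+(n+ar)\int_Gh\,dx.
\]
By \eqref{eq:deficit} the right hand side is at most
$4r\big(P_w(E)-P_w(B_r)\big)$, and \eqref{eq:key} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

It only remains to bound the integral in \eqref{eq:key} from below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $w'$ is nondecreasing and $w''(r)>0$, the quotient in \eqref{eq:lambda} is
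positive on $[0,r)$. It is also continuous and tends to $w''(r)$ as $t\uparrow r$.
Hence $\lambda>0$.

Set $G=B_r\setminus E$, $m=|G|_w$, $P=P_w(B_r)$ and $d(t)=\min\{t,r-t\}$. For
$t\in[0,r]$ we have
\[
t\,\big(w'(r)-w'(t)\big)\geq\lambda\,t(r-t)\geq\frac{\lambda r}{2}\,d(t).
\]
For $\tau>0$, the set $\{t\in[0,r]:d(t)\leq\tau\}$ has length at most $2\tau$, and
$P_w(B_t)\leq P$ for $t\leq r$. Thus
$|\{x\in B_r:d(|x|)\leq\tau\}|_w\leq2P\tau$, and
\begin{equation}\label{eq:layer}
\int_Gd(|x|)\,e^{w}\,dx=\int_0^\infty\big|\{x\in G:d(|x|)>\tau\}\big|_w\,d\tau
\geq\int_0^\infty(m-2P\tau)_+\,d\tau=\frac{m^2}{4P}.
\end{equation}
Proposition~\ref{prop:key} now yields
\[
P_w(E)-P_w(B_r)\geq\frac1{4r}\cdot\frac{\lambda r}{2}\cdot\frac{m^2}{4P}
=\frac{\lambda m^2}{32P}.
\]
This is \eqref{eq:main}, because $|E|_w=|B_r|_w$ implies
$|E\triangle B_r|_w=2m$.
\end{proof}

\begin{oss}
The same argument gives information when $w''(r)=0$. Let $w\in C^1(\R)$ be even
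and convex, and suppose that $w'(r)-w'(t)\geq\mu(r-t)^\beta$ on $[0,r]$ for some
$\mu>0$ and $\beta\geq1$. Since $t(r-t)^\beta\geq\frac r2\,d(t)^\beta$, from
\eqref{eq:key}, \eqref{eq:layer} and Jensen's inequality we obtain
\[
P_w(E)-P_w(B_r)\geq\frac{\mu}{8}\,m\Big(\frac{m}{4P}\Big)^\beta
=\frac{\mu}{16}\,\frac{|E\triangle B_r|_w^{1+\beta}}{\big(8P_w(B_r)\big)^\beta}
\qquad\text{whenever }|E|_w=|B_r|_w.
\]
\end{oss}

\end{document}
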